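\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools,amssymb}
\usepackage[british]{babel}
\usepackage[margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[A decidable variety that is finitely undecidable]{A decidable locally finite variety that is finitely undecidable}
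\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally finite variety, decidability, finite decidability, discriminator variety, algebra of sections}

\begin{abstract}
We construct a locally finite variety whose first-order theory is decidable although the first-order theory of its finite members is not. The variety is a discriminator variety, and its signature is infinite and computable. Its simple members carry a directed graph. Apart from exceptions that we insert deliberately, every finite one has a source, whereas the infinite ones need not. We represent the countable members of the variety as algebras of sections and decide their theory using Rabin's theorem, by a procedure that never has to tell a large finite stalk without a source from an infinite one. We then show that the same variety has a subvariety that is finitely decidable and undecidable, but not hereditarily undecidable.
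\end{abstract}

\maketitle

\section{Introduction}

Every class of algebras presents us with two decision problems. We may ask for an algorithm recognising the first-order sentences true in all its members, or for one recognising those true in all its \emph{finite} members. The class is \emph{decidable} if the first algorithm exists and \emph{finitely decidable} if the second does. The two problems are closest for locally finite varieties, since there every algebra is a directed union of finite ones.

Both properties have been studied intensively in this setting. McKenzie and Valeriote \cite{MV} proved that a decidable locally finite variety decomposes into a strongly abelian, an affine, and a discriminator factor. There is a parallel structure theory for finite decidability, of which Idziak's work on congruence modular varieties \cite{Idziak} is a central part. It has long been known that finite decidability does not imply decidability: monadic algebras form a locally finite discriminator variety that is finitely decidable, and it is undecidable by a theorem of Rubin \cite{Rubin}.

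The converse implication is more delicate. If local finiteness is not required then it fails, by an example of Jeong \cite{Jeong} in a finite signature. To our knowledge it has remained open whether every decidable \emph{locally finite} variety is finitely decidable. We show that the answer is no.

We work with discriminator varieties. The finitely generated ones of finite signature are decidable \cite{Werner,BW}. Further decidable ones were found by Burris, McKenzie, Valeriote, and Willard \cite{BMV,Wunary,Wlattice,VW}, who obtained them from homogeneity conditions on the finite simple members. (See \cite{Wslides} for a discussion of these conditions.) Whatever its signature, a discriminator variety that is decidable but not finitely decidable must have a simple member satisfying a sentence true in no finite simple member. Otherwise the finite simple members have a decidable theory, and so do their finite products, by the Feferman--Vaught theorem \cite{FV}. The obvious way to obtain such a sentence is to order the simple members and say that there is no maximal element, but unbounded chains lead to undecidability, as they do for lattices in \cite{Wlattice}. Our replacement for the order is a directed graph that has a source in every finite subalgebra and otherwise looks generic.

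The main result is that there is a locally finite discriminator variety that is decidable (Theorem~\ref{t:decidable}) and finitely undecidable (Theorem~\ref{t:main}). We also show that it has a subvariety with the opposite behaviour (Theorem~\ref{t:sub}). The signature we use is computable but infinite. We do not settle the question for finite signatures (Problem~\ref{q:finite}).

Two of the techniques we use are borrowed. Deciding a discriminator variety by combining a sheaf representation with Rabin's theorem is the method of \cite{Werner,BW,BMV}. The witness layers of Definition~\ref{d:witness}, in which a word recognises other words by testing a few of their entries, adapt Carter's construction of finite approximations to the Henson graphs, as presented and generalised by Lockhart \cite{Lockhart}.

\subsubsection*{Structure of paper}
In Section~\ref{s:sections} we recall what we need about discriminator varieties and represent their countable members over forests.

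In Section~\ref{s:layers} we build the underlying directed graphs, one layer at a time, and prove an extension property for them (Lemma~\ref{l:extension}).

In Section~\ref{s:algebras} we turn these graphs into algebras. We prove that the algebras are uniformly locally finite (Proposition~\ref{p:hull}) and that each finite subalgebra has a source (Proposition~\ref{p:source}).

Section~\ref{s:decision} defines the variety and gives the decision procedure.

Section~\ref{s:finite} treats the finite members and the subvariety.

\section{Algebras of sections}\label{s:sections}

Algebras are nonempty. A signature is \defn{computable} if its symbols and their arities can be listed effectively. A class is \defn{hereditarily undecidable} if every subtheory of its theory is undecidable. The \defn{discriminator} on a set is the operation $d$ with $d(x,y,z)=x$ if $x\neq y$ and $d(x,x,z)=z$.

\begin{definition}
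A class $\cK$ of algebras is \defn{suitable} if
\begin{itemize}
\item a basic operation $d$ is the discriminator on every member of $\cK$;
\item no member of $\cK$ has a one-element subalgebra;
\item for each $b$, the $b$-generated subalgebras of members of $\cK$ are finite and fall into finitely many isomorphism classes.
\end{itemize}
\end{definition}

For the rest of this section $\cK$ is suitable, $\cV$ is the variety it generates, and $\cS$ is the class of finite subalgebras of members of $\cK$. We use the following standard facts \cite[Chapter~IV, \S\S9--10]{BS}. A nontrivial algebra on which $d$ is the discriminator is simple. In $\cV$, a subdirect product of finitely many simple algebras is isomorphic to the direct product of some of them, and every congruence of such a direct product is the kernel of the projection onto a set of factors.

The $b$-generated free algebra of $\cV$ is a subdirect product of finitely many members of $\cS$. Hence $\cV$ is locally finite, and its nontrivial finite members are, up to isomorphism, the nonempty finite products of members of $\cS$.

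\begin{definition}
A \defn{forest} is a nonempty subset $F$ of the binary tree $\{0,1\}^*$ such that every node of $F$ has a child in $F$, and the \defn{roots} (the nodes of $F$ with no parent in $F$) form a finite antichain. A \defn{branch} is an infinite path in $F$ that starts at a root and passes from parents to children. A \defn{bar} is a finite subset of $F$ meeting every branch exactly once. One bar is (strictly) \defn{below} another if each of its nodes is a (proper) descendant of a node of the other.

An \defn{$\cS$-forest} is a forest with an algebra $A_u\in\cS$ at each node $u$ and an embedding $A_u\hookrightarrow A_c$ for each child $c$ of $u$. Its \defn{algebra of sections} is the direct limit of the algebras $\prod_{u\in\beta}A_u$, taken over the bars $\beta$ along the induced embeddings.
\end{definition}

The name is the usual one: the direct limits along the branches are the stalks of a Hausdorff \'etale space over the Stone space of branches, and we have described its global sections. Any finite tuple of sections is represented on some bar, and then on every bar below it.

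\begin{proposition}\label{p:forest}
Up to isomorphism, the countable nontrivial members of $\cV$ are precisely the algebras of sections of $\cS$-forests.
\end{proposition}

\begin{proof}
Algebras of sections are countable and nontrivial, and they belong to $\cV$ because varieties are closed under products and direct limits.

Conversely, write a countable nontrivial member of $\cV$ as the union of a chain $R_0\subseteq R_1\subseteq\cdots$ of nontrivial finite subalgebras, and write each $R_n$ as a product of members of $\cS$. Let $B$ be a factor of $R_{n+1}$. The image of $R_n$ in $B$ is simple, so the map $R_n\to B$ is the projection onto a unique factor $A$ of $R_n$ followed by an embedding $A\hookrightarrow B$. Make $B$ a child of $A$. Every factor of $R_n$ receives a child, as $R_n\to R_{n+1}$ is injective. By inserting repeated algebras joined by identity maps, we can arrange that each node has at most two children. The result can be placed in the binary tree, and its algebra of sections is $\bigcup_nR_n$.
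\end{proof}

\begin{theorem}[Rabin \cite{Rabin}]\label{t:rabin}
The monadic second-order theory of $\{0,1\}^*$ with its two successor functions is decidable.
\end{theorem}

The prefix order and finiteness of sets are definable in this theory, and therefore so are forests and bars.

\section{Layered configurations}\label{s:layers}

Let $\to$ be an irreflexive relation such that for distinct $x,y$ at least one of $x\to y$ and $y\to x$ holds. We read $x\to y$ as `$x$ beats $y$' and call the pair $(x,y)$ an \defn{arrow}. A \defn{source} of a set $X$ is an element of $X$ beaten by no element of $X$. A source beats all the other elements of $X$, so there is at most one.

\begin{definition}
A \defn{configuration} is a possibly empty set with such a relation $\to$ and with a linear order $<_X$ on each finite subset $X$ that has no source. The orders on different subsets need not agree. An \defn{embedding} of configurations is an injection that preserves and reflects $\to$ and the orders.
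\end{definition}

If a finite subset $X$ has a source $s$, we define $<_X$ recursively by placing $s$ after the ordered set $X\setminus\{s\}$. Thus every finite subset has an order, and embeddings preserve it. In particular, there is at most one isomorphism between two finite configurations. There is exactly one way to enlarge a configuration $P$ by one new point that is a source, and we write $P^+$ for the result.

\subsection{Two kinds of layer}

A \emph{layer} $\Phi$ will enlarge each configuration $P$ to a configuration $\Phi P$. Every \defn{new} element, meaning every element of $\Phi P\setminus P$, is a finite object assembled from fixed symbols and from elements of $P$. The latter are its \defn{members}.

Unless we say otherwise, a finite sourceless set $X\subseteq\Phi P$ with $X\not\subseteq P$ receives the following \defn{default order}. Let $Y$ consist of $X\cap P$ and the members of the new elements of $X$, and number $Y$ according to $<_Y$. Replacing the elements of $Y$ by their numbers turns the elements of $X$ into distinct finite codes. We compare these using a computable linear order fixed once and for all.

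\begin{definition}\label{d:path}
A \defn{$p$-path} in $P$ is a sequence $(y_0,\dots,y_p)$, with repetitions allowed, such that $y_{i+1}\to y_i$ for all $i<p$. These are the \defn{arrows of the path}, and $y_0$ is its \defn{head}.

For $p,m\ge1$, the new elements of the \defn{path layer} $\Pi_{p,m}P$ are the sets of at most $m$ many $p$-paths in $P$. For new $x,x'$ and $y\in P$ we put
\begin{itemize}
\item $x\to x'$ if and only if $x\not\subseteq x'$;
\item $x\to y$ if and only if $y$ is the head of a path in $x$;
\item $y\to x$ if and only if $y$ is not the head of a path in $x$.
\end{itemize}
The \defn{width} of this layer is $m(p+1)$.
\end{definition}

By a theorem of Erd\H{o}s \cite{Erdos}, for each $v$ there is a finite tournament $(\Lambda_v,\Rightarrow)$ in which, for any set of at most $v$ vertices, some vertex $\lambda$ satisfies $\lambda\Rightarrow\lambda'$ for all $\lambda'$ in the set. We take the first such tournament found by exhaustive search.

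\begin{definition}\label{d:witness}
Let $v\ge1$ and $\ell=2+v^2+v^3+v$. A \defn{diagram} is a configuration on $\{0,\dots,r\}$ for some $r\le v$. Let $\Sigma$ be the disjoint union of $\Lambda_v$, the set of diagrams, and $\{1,\dots,\ell\}$. The new elements of the \defn{witness layer} $W_vP$ are the words $x$ of length $\ell$ consisting of
\begin{itemize}
\item a \defn{tag} in $\Lambda_v$;
\item a diagram $\Delta$, say on $\{0,\dots,r\}$;
\item \defn{positions} $\pi_1,\dots,\pi_{v^2}\in\{1,\dots,\ell\}$;
\item \defn{rows} $\rho_1,\dots,\rho_v$, each made up of $v^2$ entries from $\Sigma\sqcup P$;
\item $v$ \defn{spare} entries from $\Sigma\sqcup P$.
\end{itemize}
The \defn{width} of this layer is $\ell$.

Write $y(\pi)$ for the $\pi$th entry of a new element $y$, and put $y(\pi)=y$ for $y\in P$. The word $x$ \defn{governs $y$ at index $i$} if
\begin{itemize}
\item either $y\in P$, or the tags $\lambda$ of $x$ and $\lambda'$ of $y$ satisfy $\lambda\Rightarrow\lambda'$; and
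\item $i$ is the least element of $\{1,\dots,r\}$ with $(y(\pi_1),\dots,y(\pi_{v^2}))=\rho_i$.
\end{itemize}
No word governs itself, no two words govern each other, and an element of $P$ governed by $x$ is a member of $x$.

Let $x$ be new and $y\ne x$. If $x$ governs $y$ at index $i$, and $y$ is either new or beaten by a member of $x$, then the arrows between $x$ and $y$ copy those between $0$ and $i$ in $\Delta$. Two distinct new elements, neither governing the other, beat each other. In all remaining cases with $y\in P$, we have $y\to x$ and not $x\to y$.

Suppose a finite sourceless set $X$ contains a word $x$ that governs all the other elements of $X$, at distinct indices. Then $x$ is unique, and we order $X$ as the corresponding set of indices, with $0$ standing for $x$, is ordered in $\Delta$. Other sets receive the default order.
\end{definition}

The following properties of both kinds of layer are immediate from the definitions.

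\begin{lemma}\label{l:layer}
Let $\Phi$ be a path layer or a witness layer.
\begin{enumerate}[(a)]
\item Substitution of members extends each embedding $P\hookrightarrow Q$ to an embedding $\Phi P\hookrightarrow\Phi Q$. This respects composition and inclusions.
\item A new element has at most as many members as the width of $\Phi$. If $P$ is finite, then $\Phi P$ is finite and can be computed from $P$.
\item\label{i:beat} If $x$ is new, $y\in P$, and $x\to y$, then $y$ is a member of $x$ and is beaten by a member of $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:extension}
Let $Y\subseteq W_vP$ have at most $v$ elements, and let $Y\cup\{*\}$ be a configuration extending $Y$ by one point. If $P$ has a source and it lies in $Y$, assume that $*$ does not beat it. Then the inclusion of $Y$ extends to an embedding $Y\cup\{*\}\hookrightarrow W_vP$ taking $*$ to a new element.
\end{lemma}

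\begin{proof}
List $Y$ as $y_1,\dots,y_r$. We describe a word $x$. Its diagram is the given configuration, with $0$ for $*$ and $i$ for $y_i$. Its tag is a vertex of $\Lambda_v$ with an edge to the tag of each new $y_i$; in particular $x\notin Y$. For distinct $i,i'$ there is a position $\pi$ with $y_i(\pi)\ne y_{i'}(\pi)$, and we include one such position for each pair among $\pi_1,\dots,\pi_{v^2}$. Put $\rho_i=(y_i(\pi_1),\dots,y_i(\pi_{v^2}))$ for $i\le r$. These rows are distinct, so $x$ governs $y_i$ at index $i$. For each $y_i\in P$ that is not a source of $P$, let the $i$th spare entry be an element of $P$ beating $y_i$. Fill the remaining entries with symbols.

If $y_i$ is the source of $P$, then $y_i\to x$ and not $x\to y_i$, as the assumption requires. For every other $y_i$, the arrows between $x$ and $y_i$ are copied from the diagram. So are the orders on the sourceless subsets of $Y\cup\{x\}$ containing $x$.
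\end{proof}

\subsection{The tower}

We now fix a sequence $\Phi_1,\Phi_2,\dots$ of layers. Witness layers occur at indices $w_0<w_1<\cdots$, and the indices strictly between $w_{b-1}$ and $w_b$ form \defn{block $b$}, which consists of path layers. We write $M_j$ for the product of the widths of $\Phi_1,\dots,\Phi_j$, with $M_0=1$.

\begin{definition}\label{d:tower}
Put $w_0=1$ and $\Phi_1=W_2$. Let $b\ge1$, and suppose the layers up to $w=w_{b-1}$ have been chosen. Put
\[k=bM_w,\qquad w_b=w+k+2,\qquad p_j=w_b-j\quad(w<j<w_b).\]
Starting from $f_w=0$, define for $w<j<w_b$
\begin{equation}\label{eq:numbers}
g_j=(p_j+1)f_{j-1},\qquad m_j=(g_j+k^2)^{p_j},\qquad f_j=g_j+kp_jm_j,
\end{equation}
and put $\Phi_j=\Pi_{p_j,m_j}$. Finally, put $\Phi_{w_b}=W_v$ with $v=(b+2)M_{w_b-1}$.
\end{definition}

Write $\Phi_{\le j}P=\Phi_1\Phi_2\cdots\Phi_jP$, so that layers with smaller indices are added later. The inclusion $P\subseteq\Phi_{j+1}P$ gives $\Phi_{\le j}P\subseteq\Phi_{\le j+1}P$, and we let $TP$ be the union of this chain. Within $TP$, let $L_j$ be the set of elements added by $\Phi_j$, and put $D_j=P\cup\bigcup_{i>j}L_i$. Then
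\[D_{j-1}=\Phi_jD_j=L_j\sqcup D_j\qquad\text{and}\qquad TP=\Phi_{\le j}D_j.\]
The \defn{$j$-support} $\supp_j(x)$ is $\{x\}$ if $x\in D_j$, and otherwise it is the union of the $j$-supports of the members of $x$. It has at most $M_j$ elements and is the least $Y\subseteq D_j$ with $x\in\Phi_{\le j}Y$. The support of a set or tuple is the union of the supports of its elements.

\begin{lemma}\label{l:sources}
Let $P$ be a configuration and $w=w_b$.
\begin{enumerate}[(a)]
\item A source of $P$ is a source of $TP$.
\item The configuration $\Phi_{\le w}P$ has at least $b+3$ elements, and any source of it lies in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by applying Lemma~\ref{l:layer}\ref{i:beat} to one layer at a time.

For (b), we have $\Phi_w=W_v$ with $v=(b+2)M_{w-1}$. By Lemma~\ref{l:extension}, there are at least $v+1$ new elements in $W_vP$, and each of them is beaten by another. An element $x$ added by a layer of smaller index has at most $M_{w-1}$ members, so some new element $y$ of $W_vP$ is not a member of $x$. By Lemma~\ref{l:layer}\ref{i:beat}, $x$ does not beat $y$, so $y$ beats $x$.
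\end{proof}

\begin{definition}
Two tuples have the same \defn{$j$-type} if there is an isomorphism between their $j$-supports whose extension to $\Phi_{\le j}$ carries one tuple to the other. A \defn{$j$-operation} of arity $r\ge0$ assigns to every configuration $Q$ a partial $r$-ary operation $f$ on $\Phi_{\le j}Q$ such that, for every map $g$ induced by an embedding of configurations, $f(g\bar x)$ is defined if and only if $f(\bar x)$ is, and then $f(g\bar x)=gf(\bar x)$.
\end{definition}

A $j$-operation acts on $TP=\Phi_{\le j}D_j$, and its value at $\bar x$ lies in $\Phi_{\le j}\supp_j(\bar x)$. Since isomorphisms of finite configurations are unique, giving a $j$-operation amounts to choosing, for one representative $\bar x$ of each $j$-type, either no value or an arbitrary value in this finite set. So for each arity there are finitely many $j$-types and $j$-operations, and they can be listed effectively. An $i$-operation is also a $j$-operation for every $j\ge i$.

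\section{Local finiteness and sources}\label{s:algebras}

The elements of a path layer are our candidates for sources. Whenever a candidate is beaten, we would like an operation to produce a larger one. The difficulty is that a single element can contain, nested inside it, large sets of paths from arbitrarily many layers. Operations that unpacked all of them would destroy the uniform bound on subalgebras that we need. The following construction extracts only one path for each arrow.

\subsection{Derived paths}

Let $j$ lie in block $b$. Suppose $z\to y$, with $z\in L_j$ and $y\in D_{j-1}$. If $y\in L_j$, then some path belongs to $z$ and not to $y$. If $y\in D_j$, then some path in $z$ has head $y$. In either case let $c(z,y)$ be the lexicographically least such path, using the order of the set of members of $z$.

\begin{definition}
Let $\lambda=(y_0,\dots,y_{p_j+1})$ be a $(p_j+1)$-path in $D_{j-1}$. We define a $p_j$-path $\partial_j\lambda$ in $D_j$. If $y_0,y_1\in L_j$, then $\partial_j\lambda=c(y_1,y_0)$. Otherwise let $a\in\{0,1\}$ be least with $y_a\in D_j$.
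\begin{itemize}
\item If no later entry lies in $L_j$, then $\partial_j\lambda=(y_a,\dots,y_{a+p_j})$.
\item If $y_q$ is the first later entry in $L_j$, then $\partial_j\lambda$ consists of the first $p_j+1$ entries of the sequence formed by $y_a,\dots,y_{q-2}$ followed by $c(y_q,y_{q-1})$.
\end{itemize}
\end{definition}

In the last case $c(y_q,y_{q-1})$ begins with $y_{q-1}$, so we do obtain a path, and its head is $y_a$.

\begin{lemma}\label{l:derived}
Let $\lambda$ be as above.
\begin{enumerate}[(a)]
\item If $y_0\in D_j$, then $\partial_j\lambda$ has head $y_0$.
\item If $y_0\in L_j$, then $\partial_j\lambda\notin y_0$.
\item Each arrow of $\partial_j\lambda$ is either an arrow of $\lambda$ with both ends in $D_j$, or an arrow of $c(z,y)$ for some arrow $(z,y)$ of $\lambda$ with $z\in L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (b) needs comment. If $y_1\in L_j$, it holds by the choice of $c(y_1,y_0)$. If $y_1\in D_j$, then $\partial_j\lambda$ has head $y_1$, and $y_1\to y_0$ says that no path in $y_0$ has this head.
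\end{proof}

The lengths $p_j$ fall by one at each step of a block. So with $w=w_{b-1}$, the composite $\partial_j\cdots\partial_{w+1}$ takes $(w_b-w)$-paths in $D_w$ to $p_j$-paths in $D_j$.

\subsection{The algebras}

For each $j$ we define a finite set $\Omega_j$ of $j$-operations. If $j$ lies in block $b$ and $w=w_{b-1}$, then $\Omega_j$ consists of
\begin{enumerate}[label=(O.\arabic*)]
\item\label{o:empty} the constant $\emptyset\in L_j$;
\item\label{o:union} the union of two elements of $L_j$, defined when it has at most $m_j$ paths;
\item\label{o:derive} the map $\lambda\mapsto\{\partial_j\cdots\partial_{w+1}\lambda\}\in L_j$, defined on the $(w_b-w)$-paths $\lambda$ in $D_w$.
\end{enumerate}
If $j=w_b$, then $\Omega_j$ consists of all $j$-operations of arity at most $M_j$.

These operations will be switched on gradually. For $b\ge1$, let $N_b$ be the largest size of $\Phi_{\le w_b}P$ with $|P|\le bM_{w_b}$. The sequence $(N_b)$ is computable and nondecreasing, and $N_b\ge b+3$.

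\begin{definition}
Let $X\subseteq TP$ and let $i$ lie in block $b$. Then $X$ is \defn{$i$-full} if $|X|>N_b$, or if $X$ contains two elements of $L_i$ whose union has more than $m_i$ paths. The set $X$ \defn{reaches} $j$ if it is $i$-full for every $i<j$ that indexes a path layer.
\end{definition}

Reaching $j$ passes to supersets and to smaller $j$. If $X$ reaches $j$, then so does a subset with at most $n_j=j(N_b+1)$ elements, where $b\ge1$ is least with $j\le w_b$.

\begin{definition}\label{d:algebra}
For a configuration $P$ and a \defn{colour} $\gamma\in\NN\cup\{\infty\}$, the algebra $\bM(P,\gamma)$ has universe $TP$ and the following operations.
\begin{itemize}
\item The discriminator $d$.
\item The operation $a(x,y,u,u')$, equal to $u$ if $x\to y$ and to $u'$ otherwise.
\item For $e\in\NN$, the operation $c_e(y_1,\dots,y_{e+2})$, equal to $y_2$ if $\gamma=e$ and the arguments are distinct, and to $y_1$ otherwise.
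\item For $j\ge1$ and $f\in\Omega_j$, the operation $\hat f(\bar x,y_1,\dots,y_{n_j})$, equal to $f(\bar x)$ if this is defined and $\{y_1,\dots,y_{n_j}\}$ reaches $j$, and to $y_1$ otherwise.
\end{itemize}
An operation $c_e$ or $\hat f$ is \defn{idle} on a set if it always returns $y_1$ there. Layer $j$ is \defn{idle} if every $\hat f$ with $f\in\Omega_j$ is.
\end{definition}

The signature is computable. A nonempty subset of $TP$ is a subalgebra exactly when it is closed under $\Omega_j$ for each $j$ that it reaches. If $P\subseteq Q$, then $\bM(P,\gamma)$ is a subalgebra of $\bM(Q,\gamma)$.

Suppose $A\subseteq TP$ is closed under $\Omega_w$, where $w=w_b$. Each element of $\supp_w(x)$ is the value at $x$ of a unary $w$-operation, and $x$ is the value of a $w$-operation at a tuple listing $\supp_w(x)$. Hence
\begin{equation}\label{eq:closed}
A=\Phi_{\le w}(A\cap D_w).
\end{equation}
Every set reaches $w_0=1$, so by Lemma~\ref{l:sources} there are no one-element subalgebras.

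\begin{proposition}\label{p:hull}
Let $b\ge1$. Every set $X$ of at most $b$ elements of $\bM(P,\gamma)$ lies in a subalgebra that has at most $N_b$ elements and does not reach $w_b$.
\end{proposition}

\begin{proof}
Let $w=w_{b-1}$ and $k=bM_w$, and put $G=\supp_w(X)$. Then $|G|\le k$, while block $b$ has $k+1$ indices. So we may choose $j$ in block $b$ with $G\cap L_j=\emptyset$.

First we define sets of arrows $F_w\subseteq\dots\subseteq F_j$. Put $F_w=\emptyset$. For $w<i\le j$, obtain $F_i$ from $F_{i-1}$ by adding
\begin{itemize}
\item the arrows of $c(z,y)$, for each $(z,y)\in F_{i-1}$ with $z\in L_i$ and $y\in D_{i-1}$;
\item the arrows of all paths belonging to elements of $G\cap L_i$.
\end{itemize}
By \eqref{eq:numbers} and induction, $|F_i|\le f_i$. The second clause adds nothing when $i=j$, so $|F_j|\le g_j$.

Next, working in the opposite direction, we define sets of elements $V_j\subseteq\dots\subseteq V_w$. Put $V_j=G\cap D_j$. Once $V_i$ is defined, call a path in $D_i$ \emph{$i$-permitted} if all its arrows lie in $F_i\cup(V_i\times V_i)$. For $w<i\le j$, put
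\[V_{i-1}=V_i\cup\{x\in L_i\mid\text{every path in $x$ is $i$-permitted}\}.\]
Then $V_w\cap D_i=V_i$ for $w\le i\le j$, and $G\subseteq V_w$. Let $H=\Phi_{\le w}V_w$, so that $X\subseteq H$ and $H\cap D_w=V_w$. Every element of $H$ was obtained from $X$ by taking members and forming new elements in layers of index at most $j$. Hence $H\subseteq\Phi_{\le w_b}\supp_{w_b}(X)$, and $|H|\le N_b$.

We claim that for $w<i\le j$, the map $\partial_i$ takes $(i-1)$-permitted paths to $i$-permitted paths. We use Lemma~\ref{l:derived}(c). An arrow in $F_{i-1}\cup(V_{i-1}\times V_{i-1})$ with both ends in $D_i$ lies in $F_i\cup(V_i\times V_i)$. Now let $(z,y)$ be an arrow of an $(i-1)$-permitted path, with $z\in L_i$. If $(z,y)\in F_{i-1}$, then the arrows of $c(z,y)$ lie in $F_i$. Otherwise $z\in V_{i-1}\cap L_i$, so every path in $z$, including $c(z,y)$, is $i$-permitted. This proves the claim.

Every path in $V_w$ is $w$-permitted, so the claim shows that $H$ is closed under \ref{o:derive} for $w<i\le j$. It is clearly closed under \ref{o:empty} and \ref{o:union} for these $i$. It is also closed under $\Omega_i$ for $i\le w$, since these are $w$-operations.

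Finally, a $p_j$-path is determined by its sequence of arrows, so the number of $j$-permitted $p_j$-paths is at most $(g_j+k^2)^{p_j}=m_j$. Together with $|H|\le N_b$, this shows that $H$ is not $j$-full. So $H$ reaches no index beyond $j$, and it is a subalgebra as required.
\end{proof}

\begin{proposition}\label{p:source}
Every finite subalgebra $A$ of $\bM(P,\gamma)$ has a source.
\end{proposition}

\begin{proof}
As $A$ is finite, it is $j$-full for only finitely many $j$. Let $j$ be the least index of a path layer for which it is not, say in block $b$, and put $w=w_{b-1}$. Then $A$ reaches both $j$ and $w$. By \eqref{eq:closed} we have $A=\Phi_{\le w}Q$, where $Q=A\cap D_w$. By Lemma~\ref{l:sources}(a), it suffices to show that $Q$ has a source.

By \ref{o:empty} and \ref{o:union}, and since $A$ is not $j$-full, the set $A\cap L_j$ has a largest element $t$ under inclusion. Suppose that $Q$ has no source. Then every element of $Q$ is beaten in $Q$, so there is a $(w_b-w)$-path $\lambda$ in $Q$ with head $t$. We have $t\in D_i$ for all $i<j$, so Lemma~\ref{l:derived}(a) shows that $\partial_{j-1}\cdots\partial_{w+1}\lambda$ still has head $t$. By Lemma~\ref{l:derived}(b), the path $\mu=\partial_j\cdots\partial_{w+1}\lambda$ does not belong to $t$. But $\{\mu\}\in A\cap L_j$ by \ref{o:derive}, contradicting the choice of $t$.
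\end{proof}

\begin{remark}\label{r:list}
Suppose a subalgebra $A$ of $\bM(P,\gamma)$ does not reach $w=w_b$, and let $Y=\supp_w(A)$. The layers from $w$ onwards are idle on $A$, and the other operations are computed inside $\Phi_{\le w}Y$. So $A$ is also a subalgebra of $\bM(Y,\gamma)$, with the same operations, and $|Y|\le|A|M_w$.

By Proposition~\ref{p:hull}, this applies with $b=N$ to every subalgebra with at most $N$ elements. On such a subalgebra, colours greater than $N$ are indistinguishable from $\infty$. We can therefore list effectively, up to isomorphism, all subalgebras of the algebras $\bM(P,\gamma)$ with at most $N$ elements. Each is given by finitely many operation tables, all its other operations being idle.
\end{remark}

\section{A decision procedure}\label{s:decision}

Fix a computably enumerable set $U\subseteq\NN$ that is not computable. For $e\in U$, let $s(e)>e$ be the stage at which $e$ appears in a fixed enumeration of $U$, slowed down if necessary. The relation `$e\in U$ and $s(e)\le n$' is decidable.

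\begin{definition}
For $e\in U$, the algebra $\bE_e$ has universe $\Phi_{\le w_{s(e)}}\emptyset$. The layers beyond $w_{s(e)}$ are declared idle on it, and its other operations are those of $\bM(\emptyset,e)$. We say that it has colour $e$.

We let $\cK$ consist of all the algebras $\bM(P,\gamma)$ and $\bE_e$. From now on $\cV$ is the variety generated by $\cK$, and $\cS$ is the class of finite subalgebras of members of $\cK$.
\end{definition}

\begin{lemma}
The class $\cK$ is suitable.
\end{lemma}

\begin{proof}
We have seen that there are no one-element subalgebras, and the same argument applies to $\bE_e$. Fix $b\ge1$. Only finitely many $e\in U$ have $s(e)<b$, and each $\bE_e$ is finite. In any other member of $\cK$, Proposition~\ref{p:hull} shows that a $b$-generated subalgebra has at most $N_b$ elements and does not reach $w_b$. On it, the layers from $w_b$ onwards and the operations $c_e$ with $e\ge N_b$ are idle. This leaves finitely many isomorphism types.
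\end{proof}

\begin{theorem}\label{t:decidable}
The variety $\cV$ is decidable.
\end{theorem}

The proof occupies the rest of this section. Let $\varphi$ be a prenex sentence with $n\ge1$ quantifiers. We must decide whether it has a model in $\cV$. Compute $h\ge n$ such that $\varphi$ mentions $c_e$ only for $e\le h$, and mentions $\hat f$ only for $f\in\Omega_j$ with $j<w_h$. Put $w=w_h$. We proceed in three steps.
\begin{enumerate}
\item We describe tuples in members of $\cS$ by finitely many states (Lemma~\ref{l:states}).
\item We describe embeddings by finitely many labels and determine which labelled forests arise (Lemma~\ref{l:realise}).
\item We translate $\varphi$ into a monadic sentence about labelled forests (Lemma~\ref{l:translate}).
\end{enumerate}

\subsection{States}

Call $A\in\cS$ \defn{small} if layer $w$ is idle on it, and \defn{large} otherwise. Thus $A$ is large exactly when it reaches $w$ and is a subalgebra of some $\bM(P,\gamma)$ or of some $\bE_e$ with $s(e)\ge h$. Small algebras have at most $N_h$ elements. Each is a subalgebra of some $\bM(P,\gamma)$ or of one of the finitely many $\bE_e$ with $s(e)<h$. By Remark~\ref{r:list}, we can compute a finite list of representatives of the small algebras, and from now on we use only these representatives.

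A large algebra has the form $\Phi_{\le w}P$ by \eqref{eq:closed}, and so has at least $h+3$ elements. In this section, the \emph{support} and \emph{type} of a tuple in a large algebra mean its $(w-1)$-support and $(w-1)$-type. Thus supports are subsets of $\Phi_wP$.

\begin{definition}
The \defn{kind} of a small algebra is the algebra itself. The kind of a large algebra is its colour if this is at most $h$, and $\infty$ otherwise.

Let $\bar a$ be a tuple of length at most $n$ in $A\in\cS$. If $A$ is small, the \defn{state} of $\bar a$ is $(A,\bar a)$. If $A$ is large, it consists of the kind of $A$, the type of $\bar a$, and, when $A$ has a source lying in the support of $\bar a$, a \defn{mark} on that point of the support.
\end{definition}

Formally, a large state is a kind together with a type and at most one marked point, which is required to be the source of the support. The states form a finite computable set. A state $\sigma'$ of length $i+1$ \defn{extends} a state $\sigma$ of length $i$ if $\sigma$ results from deleting the last entry of the tuple, together with the mark if the marked point no longer lies in the support. The state of $\bar ab$ always extends that of $\bar a$. We regard small states as unmarked.

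\begin{lemma}\label{l:states}
Let $\bar a$ be a tuple in $A\in\cS$ with state $\sigma$.
\begin{enumerate}[(a)]
\item Whether $\bar a$ satisfies a given equation in the symbols of $\varphi$ can be computed from $\sigma$.
\item Let $\sigma'$ extend $\sigma$, and suppose that $\sigma'$ is unmarked or that $A$ has a source. Then $\sigma'$ is the state of $\bar ab$ for some $b\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for small $A$, so let $A=\Phi_{\le w}P$ be large, and let $Y$ be the support of $\bar a$. The set $\Phi_{\le w-1}Y$ is closed under the operations in $\varphi$, and their action on it is determined by $Y$ and the kind of $A$. This proves (a).

For (b), take a tuple $\bar a'b'$ having the type given by $\sigma'$, with support $Y'$. Recall that $\Phi_w=W_v$ with $v=(h+2)M_{w-1}$, so $|Y'|\le v$. There is an isomorphism from the support of $\bar a'$ to $Y$ carrying $\bar a'$ to $\bar a$. We extend it to an embedding $Y'\hookrightarrow W_vP$.

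By Lemma~\ref{l:sources}, a source of $A$ is the same thing as a source of $P$. If $\sigma'$ has a mark outside the support of $\bar a'$, we first send the marked point to the source of $A$. This source is not in $Y$, as $\sigma$ is then unmarked, and the extended map is an isomorphism because both sides are copies of $Y^+$. We send the remaining points of $Y'$, one at a time, to new elements of $W_vP$, using Lemma~\ref{l:extension}. Its hypothesis holds, since the source of $P$ can appear in the image only as the image of the marked point, which is unbeaten in $Y'$.

The extension of this embedding to $\Phi_{\le w-1}Y'$ takes $b'$ to an element $b\in A$, and $\bar ab$ has the required type and mark.
\end{proof}

\subsection{Labelled forests}

Let $g\colon A\hookrightarrow B$ be an embedding between members of $\cS$. We claim that the state of $g\bar a$ is a function $\delta_g$ of the state of $\bar a$. This is clear if $A$ is small.

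Suppose $A$ is large. Choose a tuple $\bar y$ of length $n_w$ in $A$ whose entries reach $w$, and an element $u\ne y_1$ of $A$. There is an operation $f\in\Omega_w$ such that $f(\bar x,z)$ equals $z$ when $\bar x$ has the type of $\bar a$ and is undefined otherwise, since $n+1\le M_w$. As $g$ preserves the relation $\hat f(\bar a,u,\bar y)=u\neq y_1$, the algebra $B$ is large, the entries of $g\bar y$ reach $w$, and $g\bar a$ has the type of $\bar a$. The operation selecting the $i$th point of the support also belongs to $\Omega_w$, so $g$ maps the support of $\bar a$ onto that of $g\bar a$ in order. The operations $c_e$ show that $A$ and $B$ have the same kind. There are now two cases.
\begin{itemize}
\item If $B$ has a source in $g[A]$, then it is the image of a source of $A$, and we take $\delta_g$ to be the identity.
\item Otherwise we take $\delta_g$ to be the map erasing marks.
\end{itemize}

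\begin{definition}
The embedding $g$ is \defn{live} if some value of $\delta_g$ is marked. Its \defn{label} consists of the kinds of $A$ and $B$ and the function $\delta_g$. A \defn{labelled forest} is a forest with a kind at each node and, on each edge, the label of some embedding between members of $\cS$ having the kinds at its two ends.
\end{definition}

Liveness depends only on the label, and the codomain of a live embedding has a source. Every $\cS$-forest determines a labelled forest. Note that this labelled forest does not record which of the large algebras have sources.

\begin{lemma}\label{l:realise}
The finite set of labels can be computed from $\varphi$, and every labelled forest is determined by some $\cS$-forest.
\end{lemma}

\begin{proof}
We consider the three possibilities for the ends of an embedding $g\colon A\hookrightarrow B$.

\noindent\underline{Small to small}: These embeddings can be listed from the operation tables.

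\noindent\underline{Small to large}: Let $\gamma$ be the colour of $B$. The set $g[A]$ does not reach $w$, for otherwise layer $w$ would not be idle on it. Put $Y=\supp_w(g[A])$. If $g$ is live, then the source of $B$ lies in the $(w-1)$-support of $g[A]$, and by Lemma~\ref{l:sources}(b) it lies in $D_w$. It is therefore the source of $Y$, and we put $Z=Y$. If $g$ is not live, we put $Z=Y^+$.

As in Remark~\ref{r:list}, the set $g[A]$ is a subalgebra of $\bM(Z,\gamma)$, with unchanged operations and types. Let $B'$ be a finite subalgebra of $\bM(Z,\gamma)$ that contains $g[A]\cup Z$ and has more than $N_h$ elements. Then $B'$ is large, and its source is the source of $Z$. So $A\hookrightarrow B'$ has the same label as $g$.

Thus every label in this case is obtained from a configuration $Z$ that has a source and at most $N_hM_w+1$ points, a colour in $\{0,\dots,N_h,\infty\}$, and an isomorphism from a small algebra to a subalgebra of $\bM(Z,\gamma)$ that lies in $\Phi_{\le w}Z$ and does not reach $w$. Conversely, any such data give a label, by choosing $B'$ as above, and we can compute this label without knowing $B'$. There are finitely many possibilities, which we can list.

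\noindent\underline{Large to large}: For each kind there are at most two labels. Both can be realised with any prescribed large subalgebra $A$ of any $\bM(P,\gamma)$ as domain. The identity map of $A$ is live, because $A$ has a source by Proposition~\ref{p:source}. For the other label, include $A$ in the subalgebra of $\bM(P^+,\gamma)$ generated by $A$ and the new point, which is the source of that subalgebra.

Given a labelled forest, we now choose algebras and embeddings from the roots downwards. At small nodes we use the representatives. At large nodes we always use subalgebras of algebras $\bM(P,\gamma)$. These exist in every large kind, and the last two cases show that we can continue along every edge.
\end{proof}

\subsection{The translation}

A labelled forest can be coded by a fixed finite tuple of subsets of the binary tree. The same is true of a \defn{decorated bar} of length $i$, by which we mean a bar with a state of length $i$, of the appropriate kind, at each node. The functions on the edges propagate a decoration to every lower bar. Propagation is monadically definable: one quantifies over the states at the nodes between the two bars and checks each edge.

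In an $\cS$-forest, a tuple of sections represented on a bar decorates that bar with the states of its components. Propagating this decoration gives the decoration of a lower bar by the same tuple.

\begin{lemma}\label{l:translate}
We can compute a monadic formula $\varphi^*$ such that the algebra of sections of an $\cS$-forest satisfies $\varphi$ if and only if the labelled forest it determines satisfies $\varphi^*$.
\end{lemma}

\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Working outwards from the quantifier-free part of $\varphi$, we construct for each subformula $\theta(x_1,\dots,x_i)$ a formula $\theta^*$ about decorated bars of length $i$. It will have the property that, whenever a tuple $\bar a$ of sections is represented on a bar, $\theta(\bar a)$ holds if and only if the resulting decorated bar satisfies $\theta^*$.

An equation holds of $\bar a$ exactly when it holds at every node of the bar, and by Lemma~\ref{l:states}(a) this can be read from the decoration. Boolean connectives are translated by themselves.

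Let $\theta$ be $\exists x_{i+1}\,\psi$. We let $\theta^*$ say that there is a decorated bar of length $i+1$, strictly below the given bar, such that
\begin{enumerate}[(i)]
\item the state at each of its nodes extends the state propagated from the given bar;
\item the state at a node is marked only if the edge entering that node is live;
\item it satisfies $\psi^*$.
\end{enumerate}
Suppose $\psi(\bar a,b)$ holds. Represent $\bar ab$ on a bar $\beta$ below the given one, and then on the bar consisting of the children of the nodes of $\beta$. The decoration of this last bar satisfies (i) and (iii). It satisfies (ii) because each of its states is a value of the function on the entering edge.

Conversely, suppose (i)--(iii) hold. By (ii), the algebra at each node with a marked state has a source. So Lemma~\ref{l:states}(b) provides, at every node of the new bar, an element realising the required state. Together these elements form a section $b$, and $\psi(\bar a,b)$ holds by (iii).

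To obtain $\varphi^*$, apply the translation of $\varphi$ to the bar of roots, decorated with the states of the empty tuple. These states are just the kinds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decidable}]
We can check whether $\varphi$ holds in the trivial algebra. By the L\"owenheim--Skolem theorem and Proposition~\ref{p:forest}, it holds in some nontrivial member of $\cV$ if and only if it holds in the algebra of sections of some $\cS$-forest. By Lemmas~\ref{l:realise} and~\ref{l:translate}, this happens if and only if some labelled forest satisfies $\varphi^*$. The last statement is a monadic sentence about the binary tree that we can compute from $\varphi$, so Theorem~\ref{t:rabin} decides it.
\end{proof}

\section{Finite algebras}\label{s:finite}

In a member of $\cK$ or $\cS$, the relation $x\to y$ is defined by $\forall u\,\forall u'\;a(x,y,u,u')=u$. For $e\in\NN$, let $\chi_e$ be the sentence saying that $d$ is the discriminator, that $c_e$ is not idle, and that every element is beaten by some element.

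\begin{theorem}\label{t:main}
There is a locally finite discriminator variety, in a computable signature, that is decidable and not finitely decidable.
\end{theorem}

\begin{proof}
We know that $\cV$ is locally finite and decidable. It suffices to show that $\chi_e$ has a finite model in $\cV$ if and only if $e\in U$.

If $e\in U$, then by Lemma~\ref{l:sources}(b) the algebra $\bE_e$ has at least $e+2$ elements and no source, so it satisfies $\chi_e$. Conversely, a finite model of $\chi_e$ in $\cV$ is simple and hence isomorphic to a member of $\cS$. This member has colour $e$ and no source. By Proposition~\ref{p:source} it is not a subalgebra of any $\bM(P,\gamma)$, so it is a subalgebra of $\bE_e$, and $e\in U$.
\end{proof}

We obtained $\cV$ by adding a finite algebra of colour $e$ when $e$ appears in $U$. If we instead cut off the colour $e$ at that moment, the two decision problems exchange roles.

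\begin{theorem}\label{t:sub}
The variety $\cV$ has a subvariety that is finitely decidable and undecidable, but not hereditarily undecidable.
\end{theorem}

\begin{proof}
Let $\cK'$ consist of the algebras $\bM(P,\gamma)$ with $\gamma\notin U$, together with the subalgebras of $\bM(P,e)$ having at most $s(e)$ elements, for $e\in U$. This class is suitable. Let $\cV'\subseteq\cV$ be the variety it generates and $\cS'$ the class of finite subalgebras of its members. The theory of $\cV$ is a decidable subtheory of the theory of $\cV'$, so $\cV'$ is not hereditarily undecidable.

To see that $\cV'$ is undecidable, we show that $\chi_e$ has a model in $\cV'$ if and only if $e\notin U$. If $e\notin U$, then $\bM(\emptyset,e)$ is such a model, by Lemma~\ref{l:sources}(b). Suppose $e\in U$ and $R\in\cV'$ satisfies $\chi_e$. Each finite subalgebra of $R$ on which $c_e$ is not idle is simple, so it is isomorphic to a member of $\cS'$ of colour $e$ and has at most $s(e)$ elements. By local finiteness, $R$ is itself such an algebra. It then has a source by Proposition~\ref{p:source}, a contradiction.

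For finite decidability, take a sentence $\varphi$ and use the notation of Section~\ref{s:decision}. The nontrivial finite members of $\cV'$ are the algebras of sections of those $\cS'$-forests in which every node has one child and every embedding is an identity map. By Proposition~\ref{p:source}, the labels in such a forest are determined by the kinds of its roots. So by Lemma~\ref{l:translate} and Theorem~\ref{t:rabin}, it is enough to compute which kinds occur in $\cS'$.

Given $e$ and $N$, we can decide whether subalgebras of colour $e$ and size $N$ are admitted to $\cS'$, since they are excluded exactly when $e\in U$ and $s(e)<N$. Together with Remark~\ref{r:list}, this determines the small kinds. The same remark lets us compute the least size of a large subalgebra of an algebra $\bM(P,\gamma)$, which does not depend on $\gamma$. Applying the test to this size determines the large kinds $e\le h$, and the kind $\infty$ always occurs.
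\end{proof}

We used operations of unbounded arity both to build and unpack the layers and to delay their action. The construction therefore leaves the following question open.

\begin{problem}\label{q:finite}
Is every decidable locally finite variety of finite signature finitely decidable?
\end{problem}

\end{document}
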